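# Molecules of dipolar dark solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bound pairs of dark solitons in a quasi-one-dimensional dipolar gas are known from simulations and approximate pair potentials. For the dipolar Gross-Pitaevskii equation with nonnegative contact coupling, we prove that stationary bound states of *any number* of black solitons exist whenever the dipoles repel, at every interaction strength and trap width. The sign condition is sharp: without it, the single black soliton is the only nonuniform stationary state of finite energy. We also find the exact coefficient of the $1/z^3$ interaction between solitons. The molecules can move, slowly at any coupling, and at any subsonic speed if the nonlocality is weak enough. In the latter regime we determine all bond lengths with an error that tends to zero.

## I. Introduction

A one-dimensional Bose gas with contact repulsion obeys, in the mean field description,

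$$i\partial_t\psi=-\partial_x^2\psi-(1-|\psi|^2)\psi .$$

At each speed below the speed of sound $\sqrt2$ this equation has exactly one dark soliton, up to a shift and a phase [1]. Several solitons therefore cannot travel as one rigid object.

Dipolar forces change this. Pawłowski and Rzążewski [2] found numerically that two dipolar dark solitons interact through a potential with a repulsive core and a $1/z^3$ tail, and that they can bind. Bland et al. [3] found such pairs independently and simulated their motion. They interpreted a soliton as a giant anti-dipole and estimated the pair potential from non-dipolar profiles. Later numerical studies cover wider parameter ranges [4] and mixtures [5]. In nonlocal optics, bound dark solitons have been studied numerically and with trial functions [6–8].

The rigorous theory of the nonlocal equation is due mainly to de Laire, Mennuni and López-Martínez. Under conditions on the kernel, it gives stable energy minimizers [9], dark solitons at almost every speed in a subsonic range [10], and results on symmetry, black solitons and the local limit [11]. Uniqueness at a given speed is left open in [10]. To our knowledge, no proof of binding has been given, even for two dipolar solitons.

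Here we settle the existence of stationary molecules of all sizes, without a small parameter. We minimize the energy with prescribed nodes and then *maximize* over the positions of the nodes. This order of operations comes from the dual Nehari method for ordinary differential equations [12] and from the max-min construction of multi-bump states in an external potential [13]. The new ingredient is a strict binding inequality, produced by the dipolar tail, which prevents a molecule from splitting.

Sec. II defines the model. Secs. III and IV treat one soliton and the force between solitons. The main theorem is proved in Sec. V, and Sec. VI deals with motion and bond lengths.

## II. The Model

We use the effective interaction of [2] on an infinite line with background density $\rho_0$:

$$\tilde V_{\rm eff}(k)=g_{\rm con}+3g_{\rm dd}\,[1+se^s\,{\rm Ei}(-s)],\qquad s=k^2l_\perp^2/2 .$$

Let $g=g_{\rm con}+3g_{\rm dd}>0$. The units of length and time are $\xi=\hbar/\sqrt{2mg\rho_0}$ and $\hbar/(g\rho_0)$. Put

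$$\ell=l_\perp/\xi,\qquad \beta=3g_{\rm dd}/g,\qquad \varepsilon=\beta\ell^2 .$$

Unless stated otherwise we assume $g_{\rm con}\ge0$, that is, $\beta\le1$. The dipoles repel when $\beta>0$, and the gas of [2] has $\beta=1$.

A wave $u(x-ct)$ satisfies

$$u''-icu'+Vu=0,\qquad V=W*\eta,\qquad \eta=1-|u|^2, \tag{1}$$

where $W=(1-\beta)\delta+\beta w$ and

$$\hat w(k)=\int_0^\infty\frac{te^{-t}\,dt}{t+\ell^2k^2/2},\qquad w(x)=\frac1{2\ell}\int_0^\infty s^2e^{-s^2/2-s|x|/\ell}\,ds .$$

Thus $w$ is positive, even, decreasing in $|x|$, at most $1/\ell$, and of integral one. The same formulas give

$$\frac{\ell^2}{|x|^3}-\frac{6\ell^4}{|x|^5}\le w(x)\le\frac{\ell^2}{|x|^3}, \tag{2}$$

$$\hat W\ge\hat w\ge\frac{1}{C(1+\ell^2k^2)},\qquad 0\le1-\hat w\le C|\ell k|^{9/5}. \tag{3}$$

We consider only states with $u',\eta\in L^2$. Their energy is

$$E(u)=\int|u'|^2+\tfrac12\langle\eta,W*\eta\rangle .$$

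A *stationary state* is a solution of (1) with $c=0$. Its current ${\rm Im}(\bar uu')$ is constant and square integrable, hence zero. So $u$ is real up to a constant phase, and it has finitely many nodes, all simple.

## III. Single solitons

In [2], solitons were generated by imaginary time evolution with imposed phase jumps. The corresponding variational problem is as follows. For a finite set of *pins* $a=\{a_1<\dots<a_n\}$, let

$$X_a=\{r\in1+H^1:\ r\ge0,\ r(a_j)=0\text{ for all }j\},\qquad U(a)=\inf_{X_a}E .$$

Functions that vanish near the pins and equal one far away are dense in $X_a$. To see this, take $(r-\delta)_+/(1-\delta)$ and cut off its tails.

The infimum is attained. By (3), $\|\eta\|_{H^{-1}}^2\le CE$, so every unit interval contains a point with $r^2\le1+C\sqrt E$. An energy bound therefore bounds $\sup r$, then $\|\eta'\|_2$, then $\|\eta\|_2$, and finally $\|r-1\|_{H^1}$. Both terms of $E$ are weakly lower semicontinuous.

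The minimizer $r_a$ is unique, because $E$ is strictly convex in the density $r^2$. Off the pins it satisfies

$$r''+Vr=0,\qquad (r'^2)'=V\eta' . \tag{4}$$

Our main tool turns a trial function into a *lower* bound on $U$.

**Lemma 1.** *Let $\bar r\in X_a$ be positive off the pins and satisfy $\bar r''+\bar V\bar r=0$ there, for some $\bar V\in H^1$. Put $\bar\eta=1-\bar r^2$ and $f=W*\bar\eta-\bar V$. Then*

$$0\le E(\bar r)-U(a)\le\frac1{4\pi}\int\frac{|\hat f|^2}{\hat W}\,dk\le C\|f\|_{H^1}^2 . \tag{5}$$

*Proof.* By density, it suffices to compare $\bar r$ with functions $r\in X_a$ that vanish near the pins and equal $\bar r$ far away. Off the pins we have Jacobi's identity

$$r'^2-\bar r'^2-\bar V(r^2-\bar r^2)=\bar r^2\big[(r/\bar r)'\big]^2+\big[\bar r'(r^2-\bar r^2)/\bar r\big]' .$$

The last term integrates to zero. With $\Delta=\eta-\bar\eta$ we obtain

$$E(r)-E(\bar r)\ge\langle f,\Delta\rangle+\tfrac12\langle\Delta,W*\Delta\rangle .$$

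Completing the square and using (3) gives (5). ∎

The case $f=0$ shows that a stationary state with node set $a$ has $|u|=r_a$. In particular, a state without nodes is uniform. For a single pin at the origin, $r_a$ is even by uniqueness, so ${\rm sign}(x)\,r_a$ solves (1). Hence there is exactly one black soliton, up to a shift and a phase.

Next we find the tails, following the convolution method of [14, 10].

**Lemma 2.** *Let $a$ be nonempty and $r=r_a$. At infinity, $r-1$ and its first three derivatives are $O(|x|^{-3})$. Moreover,*

$$N_a:=\int\eta=\int r'^2+\langle\eta,W*\eta\rangle>0,\qquad \lim_{|x|\to\infty}|x|^3(r^2-1)=\varepsilon N_a . \tag{6}$$

*Proof.* On each interval cut out by the pins, $r'$ vanishes somewhere or tends to zero. So (4) gives $r'^2\le\|V\|_2\|\eta'\|_2$. Since $\eta'=-2rr'$ is continuous at the pins, we have on the whole line

$$-\eta''+2W*\eta=F:=2r'^2+2V\eta .$$

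In particular, $\|\eta\|_{H^2}$ is bounded in terms of the energy, and $\eta=G*F$ with $\hat G=1/(k^2+2\hat W)$.

Since ${\rm Ei}(-s)-\ln s$ is entire, $\hat w-\ell^2k^2e^{\ell^2k^2/2}\ln|k|$ is smooth. It follows that $\hat G'''$ is the sum of $-\varepsilon\,{\rm p.v.}(1/k)\mathbf 1_{|k|<1}$ and an integrable function, and that $(k\hat G)'''$ is integrable. The Riemann-Lebesgue lemma gives

$$|x|^3G\to-\varepsilon/2,\qquad x^3G'\to0 .$$

Both $G$ and $G'$ are bounded, because the transform of $G-\frac12e^{-|x|}$ is $O(k^{-4})$.

Put $\omega=(1+|x|)^{-3}$ and $Z=|\eta|+|\eta'|$. Since $V$ and $r'$ tend to zero, for every $\delta>0$ we have $|F|\le\delta Z$ outside a bounded set. Hence

$$Z\le C_\delta\,\omega+C\delta\,\omega*Z .$$

For $t>0$ we have $\omega*(\omega+t)\le C(\omega+t)$. For small $\delta$, the finite number $\sup Z/(\omega+t)$ is therefore at most $2C_\delta$. Letting $t\to0$ gives $Z=O(\omega)$.

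Consequently $V,V'=O(\omega)$, and (4) gives the bounds on the derivatives of $r$. Also $F=O(\omega^2)$, so $|x|^3\eta\to-\frac\varepsilon2\int F$. Finally, $\int\eta=\hat G(0)\int F=\frac12\int F$. ∎

The number of missing atoms is $\rho_0\xi N_a$. By (6) it is positive at every coupling, although for $\beta>0$ the density exceeds the background in the tails.

## IV. Two solitons

We first express the force on a pin through the slopes of the profile.

**Lemma 3.** *(i) Suppose that a sequence of configurations consists of clusters whose mutual distances diverge and which, after translation, converge to $b^1,\dots,b^p$. Pins may merge in the limit, and $p=1$ is allowed. Then $\limsup U\le\sum_iU(b^i)$.*

*(ii) For distinct pins, $r_a$ depends continuously on $a$ in $H^1$, and*

$$\frac{\partial U}{\partial a_j}=r_a'(a_j+)^2-r_a'(a_j-)^2 . \tag{7}$$

*Proof.* (i) For each $b^i$ take an almost minimizing function that vanishes near its pins and equals one far away. The product of the translated functions is eventually admissible, and the cross terms in its energy tend to zero.

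(ii) Let $a^k\to a$. By (i), lower semicontinuity and uniqueness, $r_{a^k}$ converges to $r_a$ weakly and locally uniformly, and each term of $E$ converges. So the derivatives converge in $L^2$ and the functions $\eta$ converge in $H^{-1}$. The latter are bounded in $H^1$, so they converge in $L^2$ too. This proves continuity.

Choose $\chi\in C_c^\infty$ equal to one near $a_j$ and zero near the other pins. Transporting $r_a$ by $x\mapsto x+t\chi(x)$ gives

$$U(a+te_j)\le U(a)+tT(a)+Ct^2,\qquad T(a)=-\int(\chi'r_a'^2+\chi V\eta') .$$

The constant is locally uniform in $a$, by the $H^2$ bound on $\eta$, and $T$ is continuous. Exchanging $a$ and $a+te_j$ shows that $\partial U/\partial a_j=T$. By (4), the integrand is $(\chi r_a'^2)'$ off the pins, which gives (7). ∎

The next result applies to two solitons and also to two whole molecules.

**Theorem 1.** *Suppose that $r_a$ and $r_b$ vanish only at their pins. As $R\to\infty$,*

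$$U\big(a\cup(b+R)\big)=U(a)+U(b)+\frac{\varepsilon N_aN_b}{R^3}+o(R^{-3}) . \tag{8}$$

*Proof.* Take a smooth $0\le\chi\le1$ that equals one on $[-\frac18,\frac18]$ and is supported in $[-\frac14,\frac14]$. Put $\bar r_a=1+\chi(x/R)(r_a-1)$, and define $\bar r_b$ in the same way.

By Lemma 2, $\|\bar r_a-r_a\|_{H^3}=O(R^{-5/2})$. The first variation of $E$ vanishes at $r_a$, so $E(\bar r_a)=U(a)+O(R^{-5})$. The function $f$ of Lemma 1 vanishes for $r_a$, so for $\bar r_a$ it is $O(R^{-5/2})$ in $H^1$. The same holds for $b$.

Now let $\bar r(x)=\bar r_a(x)\bar r_b(x-R)$. The factors differ from one on disjoint sets, so their functions $\bar\eta$, $\bar V$ and $f$ add. Lemma 1 gives

$$U\big(a\cup(b+R)\big)=U(a)+U(b)+\beta\iint\bar\eta_a(x)\,w(R+y-x)\,\bar\eta_b(y)\,dx\,dy+O(R^{-5}) .$$

By (2), $R^3w(R+y-x)$ is at most $8\ell^2$ on the domain of integration and tends to $\ell^2$ pointwise. Dominated convergence gives (8). ∎

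In physical units the interaction energy is $3g_{\rm dd}l_\perp^2/z^3$ times the product of the numbers of missing atoms. The anti-dipole picture of [3] is thus exact at large distance, at every coupling.

For two single solitons and $\beta\ne0$, (6) and (8) show that the interaction energy is asymptotic to $N_a\,[r_a^2(R)-1]$. This proves, in the tail, the proportionality between pair potential and single-soliton density that was fitted in [2].

## V. Many solitons

Dark solitons have negative mass, so we look for molecules at maxima of $U$. Let $\mathcal E_n$ be the supremum of $U$ over all sets of at most $n$ pins.

**Theorem 2.** *Let $\ell>0$ be arbitrary.*

*(a) If $0<\beta\le1$, then for every $n\ge1$ there is a stationary state with exactly $n$ nodes. More precisely, $\mathcal E_n$ is attained, the maximizers form a compact set modulo translations, and each is the node set of such a state. No stationary state with $n$ nodes has higher energy, and*

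$$\mathcal E_{p+q}>\mathcal E_p+\mathcal E_q\qquad(p,q\ge1). \tag{9}$$

*(b) If $\beta\le0$, the only stationary states are the uniform state and the single black soliton.*

*Proof of (a).* We use induction on $n$. The case $n=1$ was treated in Sec. III. Assume the claims about maximizers for all sizes below $n$. Apply Theorem 1 to two such maximizers. Since $\varepsilon N_aN_b>0$, we get (9) whenever $p+q\le n$.

Take a maximizing sequence for $\mathcal E_n$. Along a subsequence, each gap between consecutive pins converges or tends to infinity. Suppose some gap diverges, so that the pins split into clusters of sizes $n_i<n$. Lemma 3(i) gives $\mathcal E_n\le\sum_i\mathcal E_{n_i}$, which contradicts (9).

So the subsequence converges after translation, and its limit is a maximizer by Lemma 3(i). The same argument proves compactness. Every maximizer $a$ has $n$ distinct pins, because $\mathcal E_n>\mathcal E_{n-1}$ by (9).

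The derivatives (7) vanish at $a$, so $r_a'(a_j+)=-r_a'(a_j-)$. Let $u$ be $r_a$ with its sign reversed at each pin. Then $u$ is $C^1$ and solves $u''+Vu=0$ on the whole line. Its zeros are simple, since $u\not\equiv0$. It does not change sign between pins, so it has no other zeros.

Finally, any stationary state with a set $b$ of $n$ nodes has energy $U(b)\le\mathcal E_n$, by Lemma 1. ∎

*Proof of (b).* We combine a reflection, as in [15], with the Brezis-Oswald argument [16]. Suppose that $u$ has at least two nodes, the last two being $-d$ and $0$. For $s>0$ put

$$r(s)=|u(s)|>0,\qquad \tilde r(s)=|u(-s)|,\qquad \varphi=\tilde r^2-r^2,\qquad \tau=\tilde r/r .$$

Then

$$\Delta V(s):=V(s)-V(-s)=(1+|\beta|)\varphi-|\beta|\mathcal K\varphi , \tag{10}$$

where $\mathcal K$ has the kernel $w(s-t)-w(s+t)\ge0$ and has norm at most one on $L^2(0,\infty)$.

Let $I$ be a component of $\{\tau>1\}$. At both its ends $\tau\to1$. This includes an end at infinity, and an end at $0$, where $u$ has a simple zero. On $I$ the function $r^2\tau'$ is bounded and $(r^2\tau')'=r\tilde r\,\Delta V$. Multiplying by $\tau-1/\tau$ and integrating gives

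$$\int_I\varphi\,\Delta V=-\int_I(1+\tau^{-2})\,r^2\tau'^2\le0 .$$

On the other hand, (10) gives $\int\varphi_+\Delta V\ge\|\varphi_+\|_2^2$. Hence $\varphi\le0$ everywhere, and then $\Delta V\ge(1+|\beta|)\varphi$.

The function $z=r-\tilde r\ge0$ now satisfies, on $(0,d)$,

$$z''=-Vz-\tilde r\,\Delta V\le Cz,\qquad z(0)=z'(0)=0 .$$

Gronwall's inequality gives $z=0$ on $[0,d]$. But $z(d)=r(d)>0$, a contradiction. States with at most one node were classified in Sec. III. ∎

## VI. Moving solitons

The molecules of Theorem 2 can be set in slow motion at any coupling.

**Theorem 3.** *Fix $n$, $\ell>0$ and $0<\beta_0\le1$. For all $(c,\beta)$ close enough to $(0,\beta_0)$, Eq. (1) has a solution whose modulus is close to that of a maximizing $n$-soliton molecule at $\beta_0$. The distance in the supremum norm tends to zero as $(c,\beta)\to(0,\beta_0)$. For $c\ne0$ the solution has no nodes.*

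The proof is in the Appendix. With $\beta_0=1$ it also covers slightly negative $g_{\rm con}$.

We now turn to arbitrary subsonic speeds. Let $0<\beta\le1$, $\ell\le1$ and $\varepsilon\to0$, which includes the very elongated traps of [2]. Put

$$\kappa=\sqrt{2-c^2},\qquad \sigma(x)=\frac{\kappa^2}{2}\,{\rm sech}^2\frac{\kappa x}2,\qquad \Lambda=\ln\frac1\varepsilon .$$

Here $\sigma$ is the density dip of the contact soliton. We write $d_j=a_{j+1}-a_j$ and $\sigma_a=\sum_j\sigma(\cdot-a_j)$.

**Theorem 4.** *Fix $n\ge2$ and $0<c<\sqrt2$. For all small $\varepsilon$, Eq. (1) has a solution with $\|\eta-\sigma_a\|_{H^1}=o(1)$ for some $a_1<\dots<a_n$, where*

$$\kappa d_j=\Lambda+4\ln\Lambda-\ln(3S_j)+o(1),\qquad S_j=\sum_{1\le i\le j<l\le n}(l-i)^{-4} . \tag{11}$$

*For $c=0$, (11) holds for the nodes of every maximizer in Theorem 2, and*

$$\mathcal E_n-n\mathcal E_1=\big(16\sqrt2\,C_n+o(1)\big)\frac{\varepsilon}{\Lambda^3},\qquad C_n=\sum_{p=1}^{n-1}\frac{n-p}{p^3} . \tag{12}$$

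*Proof.* Call $a$ *dilute* if $\kappa d_j\ge\frac45\Lambda$ for all $j$. We use $U_0=U$ at rest and construct a reduced energy $U_c$ for $c>0$. Steps 1–3 show that, uniformly for dilute $a$,

$$U_c(a)=ne-\big(4\kappa^5+o(1)\big)\sum_je^{-\kappa d_j}+\sum_{i<l}\frac{4\kappa^2\varepsilon}{(a_l-a_i)^3}+O(\varepsilon\Lambda^{-5}), \tag{13}$$

where $e$ does not depend on $a$.

*Step 1: the dipolar term.* Let $B(f,h)=\frac12\langle f,W*h-h\rangle$. By (3),

$$|B(f,h)|\le C\varepsilon^{9/10}\|f\|_{H^1}\|h\|_{H^1} . \tag{14}$$

The function $A=\sigma*\sigma$ is even and has integral $4\kappa^2$. Both $A$ and $A''$ are $O((1+|x|)e^{-\kappa|x|})$. A pair at distance $d$ contributes to $B(\sigma_a,\sigma_a)$ the term

$$\beta\int w(y)\,[A(d-y)-A(d)]\,dy .$$

For $|y|<d/2$ we use the evenness of $w$, Taylor's formula and the bound $w\le\ell^{9/5}|y|^{-14/5}$. This part is $O(\varepsilon^{9/10}d^{6/5}e^{-\kappa d/2})=O(\varepsilon^{6/5})$. For $|y|>d/2$, (2) and the evenness of $A$ give $4\kappa^2\varepsilon d^{-3}+O(\varepsilon d^{-5})$. Thus

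$$B(\sigma_a,\sigma_a)=nB(\sigma,\sigma)+\sum_{i<l}\frac{4\kappa^2\varepsilon}{(a_l-a_i)^3}+O(\varepsilon\Lambda^{-5}) . \tag{15}$$

*Step 2: $c=0$.* A superscript $0$ denotes the contact problem $W=\delta$. There the intervals between pins decouple, so

$$U^0(a)=n\mathcal E_1^0-\sum_jD(d_j),$$

with $D(\infty)=0$ by Theorem 1. The first integral $r'^2-\eta^2/2$ and (7) give $D'=-h^2/2$, where $h$ is the value of $\eta^0$ in the middle of the gap.

For $d>\pi$, Lemma 1 identifies the profile in the gap as

$$r^0=\sqrt{\tfrac{2m}{1+m}}\;{\rm sn}\Big(\tfrac{x}{\sqrt{1+m}}\,\Big|\,m\Big),\qquad d=2K(m)\sqrt{1+m},\qquad h=\tfrac{1-m}{1+m}.$$

Since $K=\frac12\ln\frac{16}{1-m}+o(1)$ as $m\to1$, we find $h\sim8e^{-d/\sqrt2}$ and $D\sim16\sqrt2\,e^{-\sqrt2d}=4\kappa^5e^{-\kappa d}$.

On each half of a gap, $r^0$ and $\tanh(x/\sqrt2)$ take values in $[0,1]$ and solve $r''=r^3-r$. Their initial slopes differ by $O(h^2)$. By Gronwall's inequality their difference and its derivative are $O(h^2e^{\sqrt2x})$. For dilute $a$ this gives $\|\eta^0-\sigma_a\|_{H^1}=O(\varepsilon^{2/5})$.

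Apply Lemma 1 with $\bar r=r^0$ and $\bar V=\eta^0$. By (3), $(1-\hat W)^2/\hat W\le C\varepsilon^{3/2}|k|^3$, and $\eta^0$ is bounded in $H^2$. Therefore

$$U(a)=U^0(a)+B(\eta^0,\eta^0)+O(\varepsilon^{3/2}) .$$

Together with (14) and (15), this is (13) with $e=\mathcal E_1$.

Every maximizer is dilute. Indeed, $U\le U^0$ and $\mathcal E_n>n\mathcal E_1\ge n\mathcal E_1^0-C\varepsilon^{9/10}$. So $D(d_j)\le C\varepsilon^{9/10}$, and $D$ is nonincreasing.

*Step 3: $c>0$.* Write $u=(1-y)e^{i\theta}$ with $\theta'=-c\eta/(2|u|^2)$. As in [10], substitution shows that (1) is the Euler-Lagrange equation of $J=J^0+B(\eta,\eta)$ on $\{y\in H^1:y<1\}$. Here

$$J^0(y)=\int\Big[y'^2+\frac{\eta^2}2-\frac{c^2\eta^2}{4(1-y)^2}\Big]=\int\big[y'^2+\kappa^2y^2+\Gamma(y)\big],\qquad \Gamma(y)=O(y^3).$$

The contact soliton $Y=1-\sqrt{1-\sigma}$ satisfies $2Y''-2\kappa^2Y=\Gamma'(Y)$, with $\max Y<1$ and $Y\sim\kappa^2e^{-\kappa|x|}$. Put $Y_j=Y(\cdot-a_j)$ and $Y_a=\sum_jY_j$.

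We use the Lyapunov-Schmidt method [17]. For dilute $a$ and $i\ne l$ we have $\|Y_iY_l\|_{H^1}=O(\varepsilon^{3/4})$. With (14), this gives $J'(Y_a)=O(\varepsilon^{3/4})$. It also shows that the dip $\eta$ of $Y_a$ is within $O(\varepsilon^{3/4})$ of $\sigma_a$ in $H^1$.

The Hessian $J''(Y_a)$ is uniformly invertible on the $L^2$-orthogonal complement of the $Y_j'$. Otherwise, take a normalized sequence of approximate null vectors. Its weak limit around each $a_j$ is orthogonal to $Y'$ and lies in the kernel of $(J^0)''(Y)$. That kernel is spanned by $Y'$, so the limits vanish. The coercive part $\int(y'^2+\kappa^2y^2)$ then forces the sequence to zero, a contradiction.

The contraction principle gives a correction $p_a\perp Y_j'$, which is $C^1$ in $a$ and $O(\varepsilon^{3/4})$ in $H^1$, such that $J'(Y_a+p_a)=\sum_j\mu_jY_j'$. Define

$$U_c(a)=J(Y_a+p_a)=J(Y_a)+O(\varepsilon^{3/2}) .$$

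Differentiating the orthogonality conditions gives $\langle Y_j',\partial_{a_i}(Y_a+p_a)\rangle=-\|Y'\|_2^2\,\delta_{ij}+o(1)$. So at a critical point of $U_c$ all $\mu_j$ vanish, and we have a solution of (1).

Next, the equation for $Y$ gives

$$J^0(Y_a)=nJ^0(Y)+\sum_{i<l}\int\Gamma'(Y_i)Y_l+\int\Big[\Gamma(Y_a)-\sum_i\Gamma(Y_i)-\sum_{i\ne l}\Gamma'(Y_i)Y_l\Big].$$

Where $Y_j$ is the largest summand, the last integrand is $O(Y_j(Y_a-Y_j)^2)$. Its integral is thus $O(e^{-\frac32\kappa\min d_j})$. Moreover, as $d\to\infty$,

$$e^{\kappa d}\int\Gamma'(Y)\,Y(\cdot-d)\to2\kappa^2\int(Y''-\kappa^2Y)e^{\kappa x}=2\kappa^2\big[(Y'-\kappa Y)e^{\kappa x}\big]_{-\infty}^{\infty}=-4\kappa^5 .$$

With (14) and (15), this proves (13).

*Step 4: maximization.* For $c>0$, maximize $U_c$ over $\frac45\Lambda\le\kappa d_j\le2\Lambda$. For $c=0$, take any global maximizer.

The choice $\kappa d_j=\Lambda+4\ln\Lambda$ gives $U_c-ne=(4\kappa^5C_n+o(1))\varepsilon\Lambda^{-3}$. At the maximizer, (13) therefore forces $\sum_je^{-\kappa d_j}\le C\varepsilon$, so $\kappa d_j\ge\Lambda-C$.

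Each pair term in (13) is then at most $1+o(1)$ times its value for the trial choice. To reach the trial energy, all these bounds must be asymptotically attained. Hence $\kappa d_j/\Lambda\to1$. The maximum is thus interior, and (12) follows.

Comparison with the configuration in which every gap is longer by one gives $\sum_je^{-\kappa d_j}=O(\varepsilon\Lambda^{-4})$. Now change only $d_j$, by a fixed real $t$. By (13), any limit point $\lambda$ of $\Lambda^4e^{-\kappa d_j}/(3\varepsilon S_j)$ satisfies

$$\lambda(1-e^{-\kappa t})\le\kappa t\qquad\text{for all }t .$$

This forces $\lambda=1$, which is (11). ∎

The convergence in (11) is only logarithmic, so in practice one should maximize the explicit part of (13). For a pair at rest this gives $d^4e^{-\sqrt2d}=3\varepsilon/4$. The parameters of Fig. 7 in [2] correspond to $\varepsilon\approx0.006$ and $\xi\approx0.013L$. The larger root is then $d\approx10.5$, or $0.135L$, to be compared with the separation $0.123L$ reported there.

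## VII. Conclusions

For nonnegative contact coupling, stationary molecules of dark solitons exist exactly when the dipoles repel, and then they exist in every size. Every molecule has a positive number of missing atoms, so the dipolar tail binds it to any other molecule. We also obtained moving molecules and their bond lengths. In particular, finite energy travelling waves of a given speed need not be unique for the dipolar kernel.

We have not proved that the molecules are dynamically stable. Their vibrations have negative energy and may grow by emitting phonons, as in the collisions studied in [2]. Fast molecules at strong nonlocality and the roton regime also remain open.

## Appendix: Setting a molecule in motion

We prove Theorem 3. All limits refer to $(c,\beta)\to(0,\beta_0)$.

Let $M$ be the compact set of maximizers at $\beta_0$ with $a_1=0$. Let $M'$ be a small compact neighborhood of $M$ in $\{a_1=0\}$, with all pins in $[0,L_0]$. For $a\in M'$, let $u_a$ be $r_a$ with alternating signs. By Lemma 3 and (4), $u_a$ vanishes only at the pins, with one-sided slopes bounded away from zero.

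*1) Coordinates.* Choose $0\le\zeta\in C_c^\infty$ equal to one on $[-3,L_0+2]$. Choose a smooth $\chi$ that vanishes on $[-2,L_0+1]$, equals ${\rm sign}\,u_a$ outside $[-3,L_0+2]$, and satisfies $\chi u_a\ge0$. Write

$$u=e^{i\chi q}(v+i\zeta q),\qquad v\in u_a+H^1,\quad q'\in L^2,\quad q(-1)=0,$$

with $v$ and $q$ real. The action

$$\mathcal J(v,q)=E(u)-c\int\big[2v(\zeta q)'-\eta(\chi q)'\big]$$

is a continuous polynomial. For compactly supported variations, its derivative is $-2\,{\rm Re}\int\overline{\delta u}\,(u''-icu'+Vu)$. Since $\zeta+\chi v$ is bounded below by a positive constant for $v$ near $u_a$, these coordinates produce every such $\delta u$ that is real at $-1$.

*2) Elimination of $q$.* At $c=0$ the action is even in $q$. For $a\in M$, put $\nu=\zeta+\chi u_a$. The part of $\mathcal J(u_a,q)$ quadratic in $q$ is $\int\nu^2q'^2$ plus a compact form. For compactly supported $q$ it equals $\int(z'^2-Vz^2)$, where $z=\nu q$.

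A null vector therefore satisfies $z''+Vz=0$ off $-1$. Its Wronskian with $u_a$ is constant on each side of $-1$ and equals $\pm u_a^2q'\in L^2$ far away, so it is zero. Since $z(-1)=0\ne u_a(-1)$, we get $z=0$. The quadratic form is thus invertible.

The implicit function theorem now solves $\partial_q\mathcal J=0$ for $v$ in a fixed neighborhood of $\{u_a:a\in M\}$. There $q\to0$, and the reduced action $\tilde{\mathcal J}(v)$ tends to $E(v)$ uniformly in $C^2$. We shrink $M'$ so that all $u_a$ lie in this neighborhood.

*3) Minimization with pins.* Let $H_a=\{p\in H^1:p(a_j)=0\text{ for all }j\}$. On this space,

$$\tfrac12E''(u_a)[p,p]=\int(p'^2-Vp^2)+2\langle u_ap,W*(u_ap)\rangle .$$

The first term is nonnegative by Jacobi's identity. The sum is coercive, uniformly on $M'$. Indeed, suppose it tends to zero along a sequence normalized in $H^1$. Then $u_ap\to0$ in $H^{-1}$, and hence in $L^2$. So $p\to0$ in $L^2$, and then $p'\to0$ in $L^2$, a contradiction.

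Hence $\tilde{\mathcal J}$ has a unique minimizer $v_a$ in a fixed small ball of $u_a+H_a$. It satisfies $\tilde{\mathcal J}'(v_a)=\sum_j\mu_j\delta_{a_j}$, and $v_a-u_a\to0$ in $H^1$ uniformly. By the differential equation, the one-sided derivatives near the pins converge as well. So $v_a$ changes sign transversally at each pin.

The value $\tilde{\mathcal J}(v_a)$ is upper semicontinuous in $a$, since a small correction makes $v_a$ admissible for nearby pins. It tends uniformly to $U(a)$, and $U<\mathcal E_n$ on $\partial M'$. So it has a maximum at an interior point $a$ of $M'$.

*4) The multipliers with $j\ge2$ vanish.* Let $b=a+te_j$ and $\tau=v_b(a_j)$. The difference $v_b-v_a$ equals $\tau$ at $a_j$ and vanishes at the other pins of $a$. Near $u_a$ the Hessian of $\tilde{\mathcal J}$ is bounded, and coercive on $H_a$. Taylor's formula gives

$$0\ge\tilde{\mathcal J}(v_b)-\tilde{\mathcal J}(v_a)\ge\mu_j\tau-C\tau^2 .$$

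By transversality, $\tau$ takes arbitrarily small nonzero values of both signs. Thus $\mu_j=0$.

*5) The remaining constraints.* Now $u$ solves (1), except that $u'$ may jump by a real number $\alpha$ at $0$ and by an imaginary number $i\gamma$ at $-1$.

The quantity ${\rm Im}(\bar uu')+c\eta/2$ is piecewise constant and square integrable, so its jumps add up to zero. The jumps of $|u'|^2$ also add up to zero, because $(|u'|^2)'=V\eta'$ elsewhere and $\int V\eta'=0$ for even $W$. These two conditions read

$$-q(0)\,\alpha+v(-1)\,\gamma=0,$$

$$[v'(0+)+v'(0-)]\,\alpha+[q'(-1+)+q'(-1-)]\,\gamma=0 .$$

The coefficients containing $q$ tend to zero, while those containing $v$ stay away from zero. Hence $\alpha=\gamma=0$, and $u$ solves (1) everywhere.

Finally, ${\rm Im}(\bar uu')=-c\eta/2$ on the whole line, which excludes nodes when $c\ne0$. ∎
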